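\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\def\QQ{\mathbb Q}\def\ZZ{\mathbb Z}\def\FF{\mathbb F}\def\PP{\mathbb P}
\def\Aut{\operatorname{Aut}}\def\Out{\operatorname{Out}}
\def\Gal{\operatorname{Gal}}\def\Hom{\operatorname{Hom}}
\def\ind{\operatorname{ind}}\def\Br{\operatorname{Br}}
\def\Sha{\operatorname{Sha}}\def\Hloc{H^1_{\rm loc}}
\def\SL{{\rm SL}}\def\GL{{\rm GL}}\def\PSL{{\rm PSL}}\def\PSU{{\rm PSU}}

\title{On the genera of global descent obstructions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to a set of density zero, the genera $g$ of the curves that have a given number field as field of moduli and are defined over all its completions, but not over the field itself. Curves whose automorphism group involves $3.A_6$ are left aside. Over $\QQ$, the condition is that $g-1$ be divisible by $2$, by the cube of a prime, or by $p^2\ell^2$ for odd primes with $\ell\equiv3\pmod 4$ and $p\equiv\pm1\pmod\ell$.
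\end{abstract}

\tableofcontents

\section{Introduction}

This article looks for the genera in which the descent of curves violates the local-global principle. Let $K$ be a number field, with absolute Galois group $\Gamma_K$. Curves are smooth, projective and geometrically connected. A \emph{global obstruction over $K$} is a $\bar K$-curve of genus at least $2$ which has field of moduli $K$ (it is isomorphic to all its $\Gamma_K$-conjugates), has a model over every completion of $K$, and has no model over $K$.

Couveignes and Hallouin \cite{CH} proved that there is a global obstruction over $\QQ$, starting from an example for covers due to Couveignes and Ros \cite{CR}. Bragg and Lieblich \cite{BL} later showed that every finite \'etale gerbe is the gerbe of models of curves of arbitrarily large genus. Neither construction prescribes the genus. It turns out that the possible genera are governed by the following numbers.

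\begin{definition}
An odd prime $\ell$ is \emph{admissible} if the cyclotomic character $\Gamma_K\to\FF_\ell^*$ can be written $\epsilon\lambda^2$, for characters $\lambda:\Gamma_K\to\FF_\ell^*$ and $\epsilon:\Gamma_K\to\{\pm1\}$. The \emph{critical numbers} of $K$ are
\[
2,\qquad p^3,\qquad p^2\ell^2,
\]
where $p$ is an odd prime and $\ell$ is an admissible prime dividing $p^2-1$.
\end{definition}

Every prime $\ell\equiv3\pmod4$ is admissible, and over $\QQ$ there is no other. In particular $9p^2$ is critical for every prime $p\ge5$. Our result is the following.

\begin{theorem}\label{main}
Let $K$ be a number field.
\begin{enumerate}
\item Let $d$ be critical. For every sufficiently large $g\equiv1\pmod d$, there is a global obstruction of genus $g$ over $K$ with solvable automorphism group. If $d=p^2\ell^2$, it can be chosen to have models over two extensions of $K$ of coprime degrees.
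\item Conversely, let $X$ be a global obstruction of genus $g$ over $K$. Then $g-1$ has a critical divisor, except possibly when the non-split triple cover $3.A_6$ is a subquotient of $\Aut(X)$ and $g-1=9m$ with $m$ squarefree and prime to $6$.
\end{enumerate}
\end{theorem}

The sum of the reciprocals of the critical numbers converges. So the genera missed in the first part, finitely many for each $d$, form a set of density zero. Sorting odd cube-free integers by their square part gives the next statement.

\begin{corollary}
The genera of the global obstructions over $K$ whose automorphism group does not involve $3.A_6$ have natural density
\[
1-\frac4{\pi^2}\sum_t\ \prod_{p\mid t}\frac1{p(p+1)},
\]
where $t$ runs over the odd squarefree integers such that $t^2$ has no critical divisor. For $K=\QQ$ this is about $0.53$.
\end{corollary}

We do not decide the small multiples of a critical number. Nor do we remove the exception in the second part. It concerns a set of genera of density $1/(3\pi^2)$, and an actual exception would contradict Colliot-Th\'el\`ene's conjecture on rationally connected varieties.

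\subsection{Weil descent and group extensions}

Let $k$ have characteristic zero. An \emph{action} over $k$ consists of a $k$-curve $B$ and a cover $X\to B_{\bar k}$ such that $\bar k(X)/k(B)$ is Galois. Its group $E$ is an extension
\[
1\to G\to E\to\Gamma_k\to1
\]
with finite \emph{kernel} $G$. We denote the action by $(X,E)$, or just $E$. We say that $E$ \emph{splits over} a field $L\supset k$ if its pull-back to $\Gamma_L$ has a continuous homomorphic section.

If $X$ has genus at least $2$ and field of moduli $k$, all its semilinear automorphisms form an action with kernel $\Aut(X)$; see \cite{DE}. By Weil's criterion, $X$ has a model over $L$ if and only if this action splits over $L$.

Every closed subgroup of $E$ defines an action on $X$ over an algebraic extension of $k$. It is a \emph{supplement} if it maps onto $\Gamma_k$. If $N\subset G$ is normal in $E$, then $(X/N,E/N)$ is an action.

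\subsection{The Brauer--Manin obstruction}\label{BM}

Let $E$ be an extension of $\Gamma_K$ by a finite group $G$. It is the fundamental group of a homogeneous space $Y$ of some $\SL_n$ with geometric stabiliser $G$. The $\SL_n(L)$-orbits in $Y(L)$ correspond to the $G$-conjugacy classes of sections of $E$ over $L$ \cite[\S9]{PS}.

Put $\hat G=\Hom(G,\bar K^*)$ and $G(-1)=\Hom(\hat\ZZ(1),G)$. These pair into $\QQ/\ZZ$, and $\Gamma_K$ acts on the conjugacy classes in $G(-1)$. Let $\Lambda(E)\subset H^1(K,\hat G)$ consist of the classes of the cocycles $\alpha$ such that
\[
\langle\alpha(\sigma),\iota\rangle=0\quad\text{whenever $\sigma$ fixes the class of $\iota\in G(-1)$.}
\]
Modulo constants, the algebraic unramified Brauer group of $Y$ embeds in $\Lambda(E)$. This is due to Harari, Demarche and Lucchini Arteche; see \cite[Proposition 3.3]{HW}.

The geometric unramified Brauer group is the Bogomolov multiplier of $G$, which is detected on Sylow subgroups \cite{Bo}. It vanishes for a $p$-group with a cyclic subgroup of index at most $p^2$, since Noether's problem over $\mathbb C$ has a positive answer for such groups \cite{Ka}.

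Finally, Demeio proves in the recent preprint \cite[Theorem 1.1]{De} that $Y(K)$ is dense in the unramified Brauer--Manin set when $G$ is solvable. Together, these results give the following statement.

\begin{theorem}\label{demeio}
Suppose that $G$ is solvable, that each Sylow $p$-subgroup of $G$ has a cyclic subgroup of index at most $p^2$, and that $\Lambda(E)=0$. If $E$ splits over every completion of $K$, then it has a section over $K$ with prescribed conjugacy classes at finitely many places.
\end{theorem}

For a finite module $A$ over a profinite group $\Gamma$, we write $\Hloc(\Gamma,A)$, as in \cite{DZ}, for the classes of cocycles with $\alpha(\sigma)\in(\sigma-1)A$ for all $\sigma$. Such cocycles factor through the image of $\Gamma$ in $\Aut(A)$.

\subsection{Strategy}

In Section \ref{genus} we start from one action and produce curves with the same fields of definition in all large genera of an arithmetic progression. This is an arithmetic counterpart of Kulkarni's theorem \cite{Ku}. As in \cite{CH}, unwanted automorphisms are removed by a general branch divisor.

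In Section \ref{families} we construct a suitable action for each critical number. This proves the first part of Theorem \ref{main}, without using Theorem \ref{demeio}. For $p^2\ell^2$, a Heisenberg $p$-group turns a failure of weak approximation for an abelian $\ell$-group into a failure of the Hasse principle. Cup products in central extensions are used to a related end by Linh \cite{Li} and by Linh and Wang \cite{LW}, whose homogeneous spaces also have zero-cycles of degree one.

In Section \ref{solvable} we prove the converse for solvable groups. A canonical divisor forces a small orbit at each prime, and this leaves very little room for $\Lambda(E)$.

In Section \ref{nonsolvable} we reduce the other groups to solvable ones. General lemmas are collected in Section \ref{general}. Standard facts on finite groups are in \cite{Hu}.

\section{Adjusting the genus}\label{genus}

In this section, to an action $(X,E)$ over $K$ with base $B$ and kernel $G$ we attach the integers
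\[
u=g(X)-1,\qquad w=|G|\ind(B),
\]
where $\ind(B)$ is the gcd of the degrees of the closed points of $B$. We want to prove:

\begin{theorem}\label{progression}
Let $(X,E)$ be an action over $K$ and let $q\in\{2,3\}$. For every large multiple $n$ of $\gcd(qu,w)$, there is a curve of genus $n+1$, with field of moduli $K$ and automorphism group $G\times\mu_q$, which has a model over $L\supset K$ if and only if $E$ splits over $L$.
\end{theorem}

\subsection{Two successive cyclic covers}

The integers $qNu$ with $N\ge2$ represent all the multiples of $\gcd(qu,w)$ modulo $w$. So the theorem follows from the next two lemmas.

\begin{lemma}
For every $N\ge2$ there is an action $(X_1,E)$ with $w_1=w$, $u_1\ge1$ and $u_1\equiv Nu\pmod w$.
\end{lemma}

\begin{proof}
Choose closed points of $B$ whose degrees have gcd $\ind(B)$, and $h\in K(B)$ of large degree with poles at these points. For general $a,b\in K$, the function $f=(h-a)/(h-b)$ equals $1$ at the chosen points. Its zeros and poles are simple and avoid the branch locus of $X\to B$.

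The chosen points lift to the curve $B_1:y^N=f$, so $\ind(B_1)=\ind(B)$. The pull-back $X_1$ of $X$ to $B_1$ is connected, since it is totally ramified over $X$ at the zeros of $f$. By Riemann--Hurwitz, $u_1=Nu+(N-1)|G|\deg f$, and $\ind(B)$ divides $\deg f$.
\end{proof}

\begin{lemma}
The conclusion of Theorem \ref{progression} holds for $n=qu_1+jw$ and all large $j$.
\end{lemma}

\begin{proof}
Let $\pi:X_1\to B_1$ be the cover and let $\mathfrak d$ be a divisor of degree $\ind(B_1)$ on $B_1$. Let $j'$ be one of three fixed large consecutive integers. Fix a reduced $Z'\in|j'\mathfrak d|$ away from the branch locus of $\pi$. For $j''\ge0$, take a general $K$-rational member $Z$ of the very ample system $|Z'+qj''\mathfrak d|$. It is reduced and avoids $Z'$ and the branch locus.

Let $\gamma$ be one of the finitely many elements of $\Aut(X_1)\setminus G$. Only finitely many $y\in X_1$ satisfy $\pi(\gamma y)=\pi(y)$ or $\pi(\gamma y)\in Z'$, and $Z$ avoids their images. For the other $y$, containing both $\pi(y)$ and $\pi(\gamma y)$ imposes two conditions on $Z$, while $y$ moves in a curve. So for general $Z$, no such $\gamma$ preserves $\pi^{-1}(Z+Z')$.

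Let $f\in K(B_1)$ have divisor $Z-Z'-qj''\mathfrak d$, and let $X_2$ have function field $\bar K(X_1)(f^{1/q})$. It carries an action of $\mu_q\rtimes E$, which splits over the same fields as $E$. We have
\[
g(X_2)-1=qu_1+\tfrac{q-1}2(2j'+qj'')\,w,
\]
and the coefficient of $w$ takes every large integer value.

When $g(X_2)>2q\,g(X_1)+(q-1)^2$, the Castelnuovo--Severi inequality shows that $\mu_q$ is the only subgroup of order $q$ with quotient of genus $g(X_1)$. So it is normal in $\Aut(X_2)$. The group $\Aut(X_2)/\mu_q$ acts faithfully on $X_1$ and preserves $\pi^{-1}(Z+Z')$. It is therefore $G$.
\end{proof}

\subsection{The starting curve}

\begin{lemma}\label{start}
Let $E$ be an extension of $\Gamma_K$ by a finite group $G$, split over finite extensions $L_1,\dots,L_r$ of $K$. Then $E$ is the group of an action with the following properties.
\begin{itemize}
\item The index of $B$ divides every $[L_j:K]$.
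\item We have $v_p(u)<v_p(w)$ for every odd prime $p$ such that the centre of $G$ contains a subgroup of order $p$ which is normal in $E$.
\end{itemize}
\end{lemma}

\begin{proof}
The space $Y$ of \S\ref{BM} has an $L_j$-point for each $j$. By Bertini's theorems \cite{Jo}, a general complete intersection curve of large degree through these points is smooth, and has irreducible preimage in the universal cover of $Y_{\bar K}$. Its smooth completion $B$ is the base of an action with the first property. View this action as a homomorphism $\phi:\Gamma_{K(B)}\to E$.

Let $Z$ be a subgroup of order $p$ as in the statement, and suppose $v_p(u)\ge v_p(w)$. We have $Z\simeq\mu_p$ over an extension $L/K$ of degree dividing $p-1$. By Riemann--Roch there is $f\in K(B)$ with $\deg f/\ind(B)$ prime to $p$. For general $a,b\in L$, let $\theta$ be a cocycle representing the corestriction to $H^1(K(B),Z)$ of the Kummer class of $(f-a)/(f-b)$. It is ramified at exactly $2[L:K]\deg f$ geometric points, none of them a branch point of $\phi$.

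The homomorphism $\theta\phi$ agrees with $\phi$ modulo $Z$ and has inertia $Z$ at these points. So it is surjective, and defines a new action with base $B$. The integer $u$ has increased by $[L:K](p-1)|G|\deg f/p$. This is $w/p$ times an integer prime to $p$. The inequality now holds at $p$, and is unaffected at the other primes.
\end{proof}

\section{Three families of obstructions}\label{families}

In this section we prove the first part of Theorem \ref{main}. By Theorem \ref{progression}, it suffices to find, for each critical $d$, a non-split action with solvable kernel which splits over all completions, and such that $\gcd(qu,w)$ divides $d$ for $q=2$ or $q=3$.

\subsection{The number $2$}

We use the module $\ZZ/8$ of Wang's counterexample. Lemma \ref{bicyclic} gives a biquadratic extension $F/K$ with cyclic decomposition groups. Identify its group with $\Delta=(\ZZ/8)^*$. Choose finite places $v_3,v_7$ with decomposition groups $\langle3\rangle,\langle7\rangle$. Let $B$ be the conic whose Brauer class $\beta$ is ramified exactly at these two places. As $F$ splits $B$, there are distinct points $x_j\in B(F)$, $j\in\Delta$, with $\sigma x_j=x_{\sigma j}$.

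Let $\tilde J$ be the $\Delta$-lattice of the $\QQ$-divisors $\sum c_jx_j$ such that, for some integer $a$, we have $c_j\equiv aj/8\pmod\ZZ$ for all $j$. Their degrees are integers. Let $J'$ be the sublattice of degree zero, and let $J\subset J'$ consist of the integral divisors. The inclusion $J\subset J'$ is dual to an isogeny of tori $T'\to T$, with cyclic kernel of order $8$.

The torus $T=R_{F/K}\mathbb G_m/\mathbb G_m$ is the generalised Jacobian of $B$ for the modulus $\sum x_j$. The complement of the $x_j$ maps to the torsor $T^1$ of classes of degree one. This torsor has a point over a field exactly when $B$ does. Comparing local invariants shows that its class in $H^1(K,T)=\Br(F/K)$ is $\beta$.

Pulling back the isogeny over $\bar K$ gives an action $(X,E)$ with base $B$, where $X$ is the curve $y^8=\prod(x-x_j)^j$ of genus $7$. Up to sign, the class of $E$ is the coboundary of $\beta$. So $E$ splits over $k$ if and only if $\beta$ lifts to $H^1(k,T')$. Here $u=6$ and $w=16$, so $\gcd(3u,w)=2$.

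\begin{lemma}
The class $\beta$ lifts over every completion of $K$, but not over $K$.
\end{lemma}

\begin{proof}
For $\sigma\ne1$, the group $H^1(\langle\sigma\rangle,J)$ has order $2$ and is generated by the coboundary $\eta$ of $x_1$. By local duality, $\beta$ lifts at $v_\sigma$ if $\eta$ stays non-zero in $H^1(\langle\sigma\rangle,J')$, that is, if $\tilde J^\sigma$ has no element of degree $1$. For $\sigma=3$ or $7$, an invariant element has $4\mid a$. Its coefficients then lie in $\frac12\ZZ$, are congruent modulo $\ZZ$, and are equal in pairs. So its degree is even. At all other places $\beta$ vanishes.

Now put
\[
z=\tfrac12(x_1+x_7),\quad z_3=\tfrac14(x_1-x_3+x_5+3x_7),\quad z_5=\tfrac18(x_1-5x_3-3x_5-x_7).
\]
The map $\sigma\mapsto\sigma z-z$ takes values in $J'$. It defines $\zeta\in H^1(\Delta,J')$, which vanishes on $\langle7\rangle$. For $\sigma=3$ or $5$, the divisor $z_\sigma$ lies in $\tilde J$ and has degree $\pm1$, and $z-z_\sigma$ is fixed by $\sigma$. So $\zeta$ restricts to the image of $\eta$ on $\langle3\rangle$ and on $\langle5\rangle$.

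If $\beta'\in H^1(K,T')$ lifted $\beta$, the Brauer class $\beta'\cup\zeta$ would thus be non-zero at $v_3$ and nowhere else. This contradicts reciprocity.
\end{proof}

\subsection{Cubes of primes}

Let $\ell$ be an odd prime and $\lambda:\Gamma_K\to\FF_\ell^*$ a character. Take cocycles $f_i\in Z^1(K,\FF_\ell(\lambda^i))$ for $i=1,2$. Let $\Gamma_K$ act on $A=\FF_\ell[t]/(t^3)$ by
\[
(\sigma a)(t)=\exp\bigl(f_1(\sigma)t+f_2(\sigma)t^2\bigr)\,a(\lambda(\sigma)t),\qquad\exp x=1+x+\tfrac12x^2.
\]
Let $\alpha\in H^1(K,A)$ be the class of $f_2t^2$, and put $M=\Hom(A,\mu_\ell)$.

\begin{lemma}\label{module}
The class $\alpha$ lies in $\Hloc(\Gamma_K,A)$. It is non-zero on every closed subgroup on which $\lambda$ is trivial and $f_1,f_2$ are linearly independent.
\end{lemma}

\begin{proof}
The cocycle factors through the image of $\Gamma_K$ in $\Aut(A)$, and it suffices to test it on cyclic $\ell$-subgroups of this image. A non-trivial $\ell$-element $\sigma$ acts as multiplication by a unit other than $1$. So $(\sigma-1)A$ is a non-zero ideal and contains $t^2$.

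On a subgroup as in the second assertion, a coboundary with values in $t^2A$ comes from an element of $tA$. It is therefore a multiple of $f_1t^2$.
\end{proof}

For $d=\ell^3$, take $\lambda=1$, and let $f_1,f_2$ cut out an extension $F/K$ as in Lemma \ref{bicyclic}. Then $\alpha$ is a non-zero element of $\Sha^1(K,A)$. Poitou--Tate duality gives a non-zero class in $\Sha^2(K,M)$. Let $E$ be the corresponding extension.

Over a subfield $L\subset F$ of degree $\ell$, the action on $A$ is through a cyclic group, so $\Sha^1(L,A)=0$. By duality again, $E$ splits over $L$. The module $M$ has a submodule of order $\ell$. Lemma \ref{start} now gives an action with $w\mid\ell^4$ and $v_\ell(u)\le3$. So $\gcd(2u,w)$ divides $\ell^3$.

\subsection{Products of two squares}

Let $d=p^2\ell^2$, and write the cyclotomic character modulo $\ell$ as $\epsilon\lambda^2$. Let $K'/K$ be the smallest extension trivialising $\epsilon$, $\lambda$ and $\mu_p$. It contains $\mu_\ell$, and its degree is prime to $p$ because $\ell<p$. Call a place of $K$ \emph{split} if it is finite, prime to $p\ell$, and totally split in $K'$. Fix a split place $v_0$.

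By Lemma \ref{classes}, we can choose $f_1,f_2$ as follows. They form a basis of $H^1(K_{v_0},\FF_\ell)$. They are trivial at the infinite places, at the places above $p\ell$, and at those ramified in $K'$. They are unramified at all other non-split places. By Lemma \ref{module}, $\alpha_{v_0}\ne0$, and $\alpha_v=0$ outside a finite set $\Sigma$ of split places. We may assume $|\Sigma|\ge2$.

The quotient of $M$ dual to $t^2A$ is $\bar M=\FF_\ell(\epsilon)$. Choose $x_{v_0}\in H^1(K_{v_0},M)$ with $\alpha\cup x_{v_0}\ne0$, and put $x_v=0$ for the other $v\in\Sigma$. Lemma \ref{classes} gives $\xi\in Z^1(K,\bar M)$ which restricts to $\bar x_v$ for every $v\in\Sigma$.

Since $\ell\mid p^2-1$, the dihedral group $\FF_\ell\rtimes\{\pm1\}$ acts on $V=\FF_p^2$. The non-trivial rotations have determinant $1$ and no non-zero fixed vector, and the reflections have determinant $-1$. Let $M\rtimes\Gamma_K$ act on $V$ through
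\[
(m,\sigma)\mapsto(\bar m-\xi(\sigma),\epsilon(\sigma)).
\]
It then acts on $Z=\bigwedge^2V=\FF_p(\epsilon)$, and on the Heisenberg group $H=V\times Z$ with law
\[
(y,z)(y',z')=(y+y',\,z+z'+\tfrac12\,y\wedge y').
\]

Take a class in $H^2(K',Z)\simeq\Br(K')[p]$ which is non-zero at exactly one place above each $v\in\Sigma$, and zero elsewhere. Its corestriction $c\in H^2(K,Z)$ is non-zero exactly at the places of $\Sigma$. Let $E$ be the group $H\rtimes(M\rtimes\Gamma_K)$, with its law modified by a normalised cocycle representing $c$. Its kernel is $G=H\rtimes M$, of order $p^3\ell^3$.

For $x\in Z^1(k,M)$, let $V_x$ be $V$ with $\Gamma_k$ acting through $(\bar x-\xi,\epsilon)$. Writing a section in coordinates shows that $E$ splits over $k$ if and only if there are such an $x$ and a class $y\in H^1(k,V_x)$ with
\begin{equation}\label{cup}
\tfrac12\,y\cup y+c=0\quad\text{in }H^2(k,Z).
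\end{equation}
If $V_x$ is trivial and $\mu_p\subset k$, this just says that $-c$ is a symbol. That always holds over a local field or a number field.

\begin{lemma}
The extension $E$ splits over every completion of $K$, over an extension of degree $p$, and over an extension of degree prime to $p$. It does not split over $K$.
\end{lemma}

\begin{proof}
At $v\notin\Sigma$, take $x=0$ and $y=0$. The same choice works over an extension of degree $p$ with local degree $p$ on $\Sigma$, since it kills $c$. At $v\in\Sigma$, take $x=x_v$; then $V_x$ is trivial. Over the extension of $K'$ cut out by $\xi$, whose degree over $K$ is prime to $p$, take $x=0$; again $V_x$ is trivial.

Suppose that $(x,y)$ solves (\ref{cup}) over $K$, and let $v\in\Sigma$. If $\bar x\ne\xi$ at $v$, neither $V_x$ nor its Cartier dual has a non-zero invariant over $K_v$. Local duality and the Euler characteristic formula then give $H^1(K_v,V_x)=0$, contradicting $c_v\ne0$. So $\bar x$ restricts to $\bar x_v$ for all $v\in\Sigma$.

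It follows that the Brauer class $\alpha\cup x=f_2\cup\bar x$ equals $\alpha\cup x_v$ at $v\in\Sigma$. It vanishes outside $\Sigma$. So it is non-zero only at $v_0$, which contradicts reciprocity.
\end{proof}

The subgroups $Z$ and $(tA)^\perp\subset M$, of orders $p$ and $\ell$, are central in $G$ and normal in $E$. Lemma \ref{start} gives an action with $w=p^3\ell^3$, $v_p(u)\le2$ and $v_\ell(u)\le2$. So $\gcd(2u,w)$ divides $p^2\ell^2$. This completes the proof of the first part of Theorem \ref{main}.

\section{Solvable groups of automorphisms}\label{solvable}

In this section and the next, $g-1$ is a positive integer without critical divisor, and $\delta=2g-2$. Thus $4\nmid\delta$, the integer $\delta$ is cube-free, and if $9\mid\delta$ then no other square of a prime divides $\delta$.

A \emph{$\delta$-action} is an action with an invariant divisor of degree $\delta$. This property passes to closed subgroups and, by push-forward, to quotients. Every action on a curve of genus $g$ has it: take the divisor of $df$, for a non-constant function $f$ on the base. We want to prove:

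\begin{theorem}\label{solv}
A $\delta$-action over $K$ with solvable kernel splits if it splits over every completion of $K$.
\end{theorem}

\subsection{Small orbits}

Let $(X,E)$ be a $\delta$-action over any field $k$ of characteristic zero. For a prime $p$, let $E_p$ be a Sylow pro-$p$ subgroup of $E$. It is an extension of a Sylow subgroup $\Gamma_p\subset\Gamma_k$ by a Sylow subgroup $P\subset G$. We say that $E$ is \emph{$p$-split} if $E_p\to\Gamma_p$ has a section. This property passes to quotients, and to supplements of index prime to $p$. An extension with abelian kernel splits if it is $p$-split for each $p$ dividing the order of the kernel.

\begin{lemma}\label{orbit}
There is an open subgroup $D\subset E_p$, with image $\bar D\subset\Gamma_p$, such that:
\begin{itemize}
\item $I=D\cap P$ is cyclic, and $D$ acts on it by the cyclotomic character;
\item $D\to\bar D$ splits;
\item $mi$ divides $\delta$, where $m=[\Gamma_p:\bar D]$ and $i=[P:I]$.
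\end{itemize}
In particular, if $p^2\nmid\delta$ and $P$ is not cyclic, then $m=1$ and $E$ is $p$-split.
\end{lemma}

\begin{proof}
The invariant divisor is a combination of $E_p$-orbits, whose sizes are powers of $p$. One of these sizes divides $\delta$. Let $D$ be the stabiliser of a point of that orbit. It acts semilinearly on the tangent line, and $I$ acts faithfully on it. This gives the first property. By Hilbert's Theorem 90 there is a tangent vector $\tau\ne0$ such that $\tau^{\otimes|I|}$ is invariant. The stabiliser of $\tau$ is a complement to $I$.
\end{proof}

The splitting at a point goes back to D\`ebes and Emsalem \cite{DE}. We keep the notation $D,I,m,i$. Recall that a non-abelian $p$-group with a cyclic maximal subgroup is modular or, for $p=2$, dihedral, semidihedral or quaternion.

\subsection{Splitting one prime at a time}

\begin{lemma}\label{pgroup}
Suppose that $G$ is a $p$-group, that $E$ is $p$-split, and that $G$ is abelian or $p^2\nmid\delta$. Then $E$ splits.
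\end{lemma}

\begin{proof}
We may assume that $G$ is non-abelian, so $m=1$ and $i=p$. If $G$ is modular, its non-central subgroups of order $p$ are conjugate. The normaliser of one of them is a supplement with abelian non-cyclic kernel. It is $p$-split by Lemma \ref{orbit}, so it splits.

In the other cases $p=2$. Suppose that $I$ is normal in $E$. Let $E'$ consist of the elements which act on the subgroup of order $4$ of $I$ by the cyclotomic character. The elements of $G\setminus I$ invert this subgroup, so $E'$ is a supplement with kernel $I$. It contains $D$, so it is $2$-split and splits.

The subgroup $I$ is characteristic unless $G=Q_8$. In that case, choose an elliptic curve over $k$ whose $2$-torsion is the Galois module $G/Z(G)$. Translations on the $x$-line embed this group scheme in ${\rm PGL}_2$. Its preimage in $\SL_2$ is a form of $Q_8$. It gives a split extension $E_0$, with the same outer action as $E$, which acts semilinearly on $\bar k^2$.

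The extensions $E$ and $E_0$ differ by a class $c\in H^2(k,\mu_2)$. To prove that $c=0$ we may assume that $\Gamma_k$ is a pro-$2$ group. Then $I$ is normal. The subgroups $E'$ and $E_0'$ are extensions by $\mu_4$ which differ by the image of $c$. The first one splits. The second one preserves an eigenline of $I$, so it splits by the argument of Lemma \ref{orbit}. Since $H^2(k,\mu_2)$ injects into $H^2(k,\mu_4)$, we get $c=0$.
\end{proof}

When all Sylow subgroups are abelian, the next lemma is a case of a theorem of \v Semetkov; see \cite{Sa}.

\begin{lemma}\label{sem}
Suppose that $G$ is solvable, and that its Sylow $p$-subgroups are abelian whenever $p^2\mid\delta$. If $E$ is $p$-split for all $p$, it splits.
\end{lemma}

\begin{proof}
We use induction on $|G|$. Choose $p$ with $N=O^p(G)\ne G$. By Lemma \ref{pgroup}, $E/N$ splits, so there is a supplement $E_1$ with kernel $N$. Its index is a power of $p$, so it is $q$-split for all $q\ne p$. It remains to see that it is $p$-split.

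Let $Q$ be a Sylow $p$-subgroup of $N$. If $Q$ is non-abelian, Lemma \ref{orbit} applies. Otherwise write $N_N(Q)=Q\rtimes C$. Since $N$ has no quotient of order $p$, the transfer gives $C_Q(C)=1$. By the Frattini argument, the common normaliser of $Q$ and $C$ in $E_1$ is a supplement. Its kernel is $C$, of order prime to $p$. So $E_1$ is $p$-split.
\end{proof}

\subsection{Study of the group $\Lambda(E)$}

Now $k=K$. In this subsection $G$ need not be solvable.

\begin{lemma}\label{lambda1}
If $\Lambda(E)$ has an element of order $p$, then $P$ is abelian, $m=1$ and $i=p^2$. In particular $p^2\mid\delta$, the prime $p$ is odd, and $E$ is $p$-split.
\end{lemma}

\begin{proof}
By the transfer, the $p$-part of $\hat G$ is a direct summand of the $\Gamma_p$-module $A=\hat P$. So the $p$-part of $\Lambda(E)$ embeds in the group $\Lambda(E_p)$, defined in the same way for $E_p$. We show that this group vanishes in all other cases.

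The dual of $A$ is $M=P^{\rm ab}(-1)$, and $(\sigma-1)A$ is the orthogonal of $M^\sigma$. Hence $\Lambda(E_p)=\Hloc(\Gamma_p,A)$ if each $M^\sigma$ is generated by the images of $\sigma$-fixed conjugacy classes. This holds when $P$ is abelian. We identify $P(-1)$ with $P$ as a set, keeping the twisted action. Then $D$ fixes a generator $x$ of $I$.

\emph{The case $i=1$.} The image of $\Gamma_p$ in $\Aut(M)$ is cyclic: either $p$ is odd, or this image has order at most $m\le2$. Lemma \ref{loc}(1) applies.

\emph{The case $m=i=p$.} Here $p$ is odd and $P$ is abelian or modular. If $P$ is modular, each non-central class is a coset of $P'$, and the image in $M$ of a non-central element of order $p$ is fixed by $\Gamma_p$. So $M^\sigma$ is generated by its elements outside the image of the centre, and these are $\sigma$-fixed classes. In both cases $\Lambda(E_p)=\Hloc(\Gamma_p,A)$, which vanishes by Lemma \ref{loc}(4).

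\emph{The case $m=1$, with $i=p$, or with $i=p^2$ and $P$ non-abelian.} We claim that there is a maximal subgroup $P_1\subset P$ such that:
\begin{itemize}
\item[(a)] its image in $M$ is generated by the images of $\Gamma_p$-fixed classes;
\item[(b)] some coset of $P'$ outside $P_1$ consists of fewer than $p$ classes.
\end{itemize}
Grant this, and let $\alpha$ represent an element of $\Lambda(E_p)$. By (a), both $\alpha(\sigma)$ and $(\sigma-1)A$ lie in the group $P_1^\perp$ of order $p$. If $\sigma$ acts trivially on $A$, it fixes the classes in (b), so $\alpha(\sigma)=0$. Thus $\alpha$ lies in $\Hloc(\Gamma_p,A)$, which vanishes by Lemma \ref{loc}(2).

If $i=p$, take $P_1=I$. The class of any $y\notin I$ is $y[I,y]=yP'$, which proves the claim.

If $i=p^2$, property (b) is Lemma \ref{coset}. When $P'\not\subset I$, the subgroup $P_1=IP'$ satisfies (a). Suppose now that $P'\subset I$, and let $I_1\subset I$ have order $p$. As $p$ is odd, $P$ contains a subgroup $U\simeq(\ZZ/p)^2$ normal in $E_p$ \cite[III.7.5]{Hu}. Replacing it by a subgroup of $UI_1$, we may assume $U\supset I_1$. Take $P_1=IU$ and $b\in U\setminus I_1$.

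The coset $bI_1$ is stable under $E_p$. If $b$ is not central in $P$, this coset is a fixed class. If $b$ is central, then $x$ is not, because $P$ is non-abelian. The class of $x$ then contains $xI_1$, so the class of $xb$ contains the $D$-stable set $xbI_1$, and is fixed. This proves (a).
\end{proof}

\begin{lemma}\label{lambda2}
Suppose that $\Lambda(E)$ has an element $\alpha$ of prime order $\ell$. Then $G$ has a normal $\ell$-complement. Moreover, $\Gamma_K$ acts on every submodule $W\subset\hat G$ of order $\ell$ by the square of a character $\Gamma_K\to\FF_\ell^*$.
\end{lemma}

\begin{proof}
Let $A$ now be the $\ell$-part of $\hat G$. Let $\Delta\subset\bar\Gamma$ be the images of $\Gamma_\ell\subset\Gamma_K$ in $\Aut(A)$. By the preceding proof, $\alpha$ restricts to a non-zero element of $\Hloc(\Delta,A)$. It comes from $H^1(\bar\Gamma,A)$, since it vanishes on a Sylow $\ell$-subgroup of the kernel of $\Gamma_K\to\bar\Gamma$.

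Let $A_0\subset A$ be the orthogonal of $I$. It has order at most $\ell^2$, and $A/A_0$ is cyclic with trivial action of $\Delta$. Lemma \ref{loc}(2) shows that $A_0=[\Delta,A]$ has order $\ell^2$. Lemma \ref{loc}(1) shows that $\Delta$ is not cyclic, so $A\ne A_0$. These facts mean that $P\cap G'$ is a proper subgroup of $I$. By the transfer it is a direct factor of $P$, hence of the cyclic group $I$. So it is trivial, which is the first assertion.

Let $a$ generate $A$ modulo $A_0$, and put $b(\sigma)=\sigma a-a$. Let $\Delta_0\subset\Delta$ be the kernel of the action on $A_0$. It has index at most $\ell$, so it is non-trivial, and $b$ embeds it in $A_0$. On $\Delta_0$, the cocycle $\alpha$ is a homomorphism with $\alpha(\sigma)\in\langle b(\sigma)\rangle$, so it is a multiple of $b$. Subtracting this coboundary, we may assume that $\alpha$ comes from a non-zero class in $H^1(\Delta/\Delta_0,A_0)$.

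This last group vanishes if $A_0$ is cyclic, since $\ell$ is odd. So $A_0\simeq(\ZZ/\ell)^2$, and $\Delta/\Delta_0$ has order $\ell$, with fixed line $W_0\subset A_0$. For $\sigma\notin\Delta_0$ we have
\[
\alpha(\sigma)\notin(\sigma-1)A_0=W_0,\qquad\alpha(\sigma)\in(\sigma-1)A=\langle b(\sigma)\rangle+W_0.
\]
Hence $b(\sigma)\notin W_0$. The homomorphism $b\bmod W_0$ therefore has kernel $\Delta_0$, and $b(\Delta_0)=W_0$. We obtain three isomorphisms from $\Delta/\Delta_0$ to
\begin{equation}\label{three}
\Hom(A/A_0,A_0/W_0),\qquad\Hom(A_0/W_0,W_0),\qquad A_0/W_0.
\end{equation}
The first two are induced by $\sigma-1$, and the third by $\alpha(\sigma)$. The third depends only on the class of $\alpha$, because the coboundaries of $A^{\Delta_0}=A_0+\ell A$ have values in $W_0$.

We check that $\Delta$ is normal in $\bar\Gamma$. If $\ell A=0$, put $A'=W$; in this case $W\subset A^\Delta=W_0$. Otherwise put $A'=A[\ell]$. In both cases $\Delta_0$ is the kernel of the action of $\bar\Gamma$ on $A'\oplus A/A'$, since this kernel is a normal $\ell$-subgroup and so lies in $\Delta$. Thus $\bar\Gamma$ preserves $W_0=[\Delta_0,A]$ and $A^{\Delta_0}$. The chain $A\supset A_0+\ell A\supset W_0+\ell A\supset\ell A\supset0$ is then stable and has cyclic factors. So $\Delta$ is normal.

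It follows that $A_0$ is stable and that the three isomorphisms (\ref{three}) are $\bar\Gamma$-equivariant. Let $\lambda$ be the character by which $\bar\Gamma$ acts on $\Delta/\Delta_0$. Then it acts by $\lambda$ on $A_0/W_0$, by $\lambda^2$ on $W_0$, and trivially on the composition factors of $A/A_0$. Finally, $W$ either equals $W_0$ or embeds in $A/A_0$.
\end{proof}

\subsection{Proof of Theorem \ref{solv}}

Call $p$ \emph{sensitive} if $p^2\mid\delta$ and the Sylow $p$-subgroups of $G$ are non-abelian. The critical numbers $p^2\ell^2$ enter through the following lemma.

\begin{lemma}\label{separate}
Suppose that $G$ is solvable, that $\Lambda(E)$ has an element of prime order $\ell$, and that $p$ is sensitive. Then $\ell$ does not divide the order of $\bar G=G/O_{p'}(G)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lambda1}, $p\ne\ell$ and $p^2\ell^2\mid\delta$. So $p\ge5$. Put $F=O_p(\bar G)$. The group $\bar G/F$ acts faithfully on $F/\Phi(F)$, which has dimension at most $3$ by Lemma \ref{orbit}. If the lemma fails, there is an $E$-composition factor $U$ of $F/\Phi(F)$ such that $\ell$ divides the order of the image $G_U$ of $G$ in $\GL(U)$.

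Suppose that $\dim U=3$. A cyclic subgroup of index at most $p^2$ in $F$ then contains $\Phi(F)$. If $\Phi(F)\ne1$, commutators give an alternating form on $U$ with values in $\Phi(F)/\Phi(F)^p$. Its radical is non-zero and stable, so the form vanishes. The $p$-th power map is then a non-zero linear form with stable kernel, which is absurd. So $F=U$ is abelian, and $\bar G/F$ has an element of order $p$. By \cite[Theorem B]{HH}, its minimal polynomial on $U$ has degree at least $p-1\ge4$. This is again absurd.

So $\dim U\le2$ and $\ell\mid p^2-1$. If $\ell$ divides $|\det G_U|$, then $G$ has an $E$-stable quotient of order $\ell$ with trivial action. Otherwise a Sylow $\ell$-subgroup of $G_U$ is a cyclic subgroup of $\SL_2(p)$, on which its normaliser in $\GL_2(p)$ acts by $\pm1$. It is a quotient of $G_U$ by Lemma \ref{lambda2}.

In both cases, by the Frattini argument, $G$ has a quotient of order $\ell$ on which $\Gamma_K$ acts by a character $\epsilon$ with values in $\{\pm1\}$. Lemma \ref{lambda2}, applied to the Cartier dual of this quotient, shows that $\ell$ is admissible. So $p^2\ell^2$ is critical, a contradiction.
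\end{proof}

We now prove the theorem by induction on $|G|$. If $\Lambda(E)=0$, Theorem \ref{demeio} applies, thanks to Lemma \ref{orbit}. Otherwise let $\ell$ be the order of an element of prime order in $\Lambda(E)$, and let $N$ be the normal $\ell$-complement of $G$. By Lemma \ref{lambda1}, $E/N$ splits. So there is a supplement $E_1$ with kernel $N$, and it suffices to show that $E_1$ splits locally.

Let $R$ be the intersection of the groups $O_{p'}(G)$ for $p$ sensitive, with $R=G$ if there is no such $p$. By Lemma \ref{separate}, $RN=G$. Restrict everything to a decomposition group $\Gamma_v$, and let $s$ be a section of $E$ over it. Put $E_2=R\,s(\Gamma_v)$.

Since $RN=G$, the group $E_1\cap E_2$ is a supplement. Its kernel $R\cap N$ has order prime to $\ell$, so it is $\ell$-split. It has $\ell$-power index in the split extension $E_2$, so it is $q$-split for every $q\ne\ell$. No sensitive prime divides $|R\cap N|$. By Lemma \ref{sem}, $E_1\cap E_2$ splits. Hence $E_1$ splits over $K_v$. \qed

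\section{Non-solvable groups of automorphisms}\label{nonsolvable}

In this section $E$ is a $\delta$-action over $K$ which splits over all completions. We assume that $G$ is non-solvable and does not involve $3.A_6$, and we show that $E$ splits.

For a $p$-group $Q$, let $\kappa(Q)$ be the least index of a cyclic subgroup. We have $\kappa(Q)\ge\kappa(Q_0)\kappa(Q/Q_0)$ for $Q_0$ normal. By Lemma \ref{orbit}, $\kappa(Q)$ divides $\delta$ whenever $Q$ is a subquotient of $G$.

\subsection{The structure of the group}

Let $G_0$ be the last term of the derived series of $G$. Let $O$ be its largest normal subgroup of odd order, which is solvable, and let $T$ be a Sylow $2$-subgroup of $G_0$. Since $G_0$ is perfect and $\kappa(T)\le2$, the group $T$ is dihedral (possibly of order $4$), semidihedral or quaternion.

By the classification of groups with such Sylow subgroups \cite{BS,GW,ABG}, $G_0/O$ is a simple group $S$ or a double cover of it. Here $S$ is $A_7$, $M_{11}$, or one of the following groups, with $r$ an odd prime:
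\[
\PSL_2(r^f),\qquad\PSL_3(r^f)\ \ (r^f\equiv3\bmod4),\qquad\PSU_3(r^f)\ \ (r^f\equiv1\bmod4).
\]
Considering $\kappa$ for a Sylow $r$-subgroup gives $f\le3$ in the first case. In the other two it gives $f=1$ and $r^2\mid\delta$. If moreover $r\ne3$, then $9\nmid\delta$. The Sylow $3$-subgroups of $G_0$ are then metacyclic, hence abelian because $G_0$ is perfect \cite[IV.8.6]{Hu}.

\begin{lemma}\label{central}
Suppose that $G_0$ has a central chief factor of odd prime order $p$. Then $p\ge7$, $p^2\mid\delta$, and $G_0/O\simeq\SL_2(5)$. Moreover, $E$ acts on $G_0/O$ by inner automorphisms, and $3\nmid|O|$.
\end{lemma}

\begin{proof}
Take the highest such factor $Z$ in a chief series. Pass to the quotient in which $Z$ is a minimal normal subgroup, and then divide by the largest normal $p'$-subgroup. We get a perfect group $\bar G$ with Fitting subgroup $F=O_p(\bar G)\supset Z$. No chief factor in $F/Z$ is central, so each has rank at least $2$.

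If $F=Z$, the solvable radical of $\bar G$ is $Z$, and $p$ divides the Schur multiplier of $S$. Then $p=3$. Either $S$ is $A_6$ or $A_7$, and $G$ involves $3.A_6$, or $\bar G$ is $\SL_3(r)$ or ${\rm SU}_3(r)$ with $r\ne3$ and non-abelian Sylow $3$-subgroups. Both cases are excluded, so $F\ne Z$.

If $p=3$, a chief factor in $F/Z$ must have rank $3$, with $\bar G$ acting as $\SL_3(3)$. This gives $\kappa\ge81$ for a Sylow $3$-subgroup. So $p\ge5$.

A Sylow $p$-subgroup $P$ of $\bar G$ satisfies $[P:P^p]\le p^3$. It is therefore regular, and $\Omega_1(P)$ has exponent $p$ and order at most $p^3$ \cite[III.10]{Hu}. As $F$ is not cyclic, $\Omega_1(F)$ strictly contains $Z$. Hence $\Omega_1(F)=\Omega_1(P)$ has order $p^3$, and $p^2\mid\delta$. Since $\kappa(P)\le p^2$, the group $P/\Omega_1(P)$ is cyclic. So $F=\Omega_1(P)$, and $V=F/Z$ is a chief factor of rank $2$.

The kernel of the action of $\bar G$ on $V$ is solvable, has Fitting subgroup $F$, and induces a $p$-group of automorphisms on $F$. So it equals $F$. By Dickson's list, $\bar G/F$ is $\SL_2(p)$, or $\SL_2(5)$ with $p\ge7$. In the first case, the centraliser of an involution is a central extension of $\SL_2(p)$ by $Z$. Such an extension splits, and this gives an element of order $p$ outside $F$, which is impossible. So we are in the second case.

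Since $\kappa(F)=p^2$, the module $V$ is the only non-cyclic $p$-chief factor of $G_0$. Its isomorphism class is therefore invariant under $E$. An outer automorphism of $\SL_2(5)$ exchanges the traces $(-1\pm\sqrt5)/2$ of the elements of order $5$ on $V$. So $E$ acts by inner automorphisms.

Finally $9\nmid\delta$, so a $3$-chief factor in $O$ would have rank at most $2$. It would be central because $\GL_2(3)$ is solvable, and we have excluded this.
\end{proof}

\subsection{Without a central factor}

Suppose that $G_0$ has no central chief factor of odd order. By Theorem \ref{solv}, $E/G_0$ splits, so there is a supplement $E_0$ with kernel $G_0$. We show that $E_0$ splits, without using any local hypothesis.

A chief factor in $O$ has rank $2$ or $3$. In rank $2$, the image of $T$ in $\SL_2(p)$ contains $-1$. In rank $3$, the image of $G_0$ is a perfect irreducible subgroup of $\SL_3(p)$, so it is simple modulo scalars \cite{Bl}. The image of $T$ then contains a four-group. In both cases $T$ fixes no non-zero vector. Hence $C_O(T)=1$.

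Let $\bar T$ be the image of $T$ in $S$. The normaliser $N_{E_0}(T)$ is a supplement, and by what precedes $N_{E_0}(T)/T$ is a pull-back of
\begin{equation}\label{out}
1\to N_S(\bar T)/\bar T\to N_{\Aut(S)}(\bar T)/\bar T\to\Out(S)\to1.
\end{equation}
For the groups in our list, the kernel is cyclic of odd order \cite{Ko}, and $|\Out(S)|\in\{1,2,4,6\}$. To split (\ref{out}) it therefore suffices, when $|\Out(S)|=6$, to find a non-inner automorphism of order $3$ centralising a subgroup of odd index.

For $\PSL_2(r^3)$, take the field automorphism. For $\PSL_3(r)$ we have $3\mid r-1$, and $9\nmid r-1$ because the Sylow $3$-subgroups are abelian. Conjugation by ${\rm diag}(1,1,\zeta_3)$ is then non-inner, and it centralises the image of $\GL_2(r)$. The same matrix works for $\PSU_3(r)$, with $r+1$ and ${\rm GU}_2(r)$ in place of $r-1$ and $\GL_2(r)$.

So there is a supplement with kernel $T$. As $T$ is not cyclic, it splits by Lemmas \ref{orbit} and \ref{pgroup}.

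\subsection{The icosahedral case}

It remains to treat the situation of Lemma \ref{central}. The action on $G_0/O=\SL_2(5)$ gives a homomorphism $\theta:E\to A_5$. For $\rho:\Gamma_k\to A_5$, let $\omega(\rho)\in H^2(k,\ZZ/2)$ be the obstruction to lifting $\rho$ to $\SL_2(5)$.

The group $E/O$ is the central product of $\SL_2(5)$ and its centraliser $C$. The Sylow $2$-subgroups of $C\cap(G/O)$ have order $2$, since otherwise $(\ZZ/2)^3$ would be a subquotient of $G$. Dividing $C$ by the odd part of this finite group gives an extension of $\Gamma_K$ by $\ZZ/2$. Let $\beta$ be its class. Every local section $s_v$ of $E$ satisfies $\omega(\theta s_v)=\beta_v$.

Write $E$ as the pull-back of an extension $E_L$ of a finite group $\Gal(L/K)$ by $G$. Let $\Sigma$ be a finite set containing the infinite places, the places dividing $|G|$ or ramified in $L$, and the support of $\beta$. Choose sections $s_v$ for $v\in\Sigma$, and apply Lemma \ref{quintic} to $\beta$ and the $\theta s_v$. We get $\rho:\Gamma_K\to A_5$.

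Let $E_\rho\subset E$ be the subgroup on which $\theta$ and $\rho$ agree. It is a supplement with solvable kernel. For $v\in\Sigma$, a conjugate of $s_v$ takes values in it.

Let $v\notin\Sigma$. Since $\beta_v=0$, the restriction $\rho_v$ lifts to $\tilde\rho:\Gamma_v\to\SL_2(5)$. This lift factors through the tame quotient, which has generators $\varphi,\tau$ with $\varphi\tau\varphi^{-1}=\tau^{Nv}$. The order of $\tilde\rho(\tau)$ is prime to $5$, hence prime to $|O|$. By Schur--Zassenhaus, it has a lift $x\in G_0$ of the same order, unique up to $O$-conjugacy.

Choose $e\in E_L$ above $\varphi$ with $\theta(e)=\rho(\varphi)$. Then $exe^{-1}$ and $x^{Nv}$ are lifts of the same element, so they are $O$-conjugate. After changing $e$ by an element of $O$ they are equal. The pair $(e,x)$ defines a section of $E_\rho$ over $K_v$.

By Theorem \ref{solv}, $E_\rho$ splits, and so does $E$.

\medskip
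Finally, if $G$ does involve $3.A_6$, it involves a group of order $27$ and exponent $3$. Then $9\mid\delta$, and $(g-1)/9$ is squarefree and prime to $6$. This ends the proof of Theorem \ref{main}.

\begin{remark}
In this last case, Lemma \ref{lambda1} gives $\Lambda(E)=0$. The homogeneous space $Y$ then has only constant unramified Brauer classes. So Colliot-Th\'el\`ene's conjecture predicts that the exception in Theorem \ref{main} never occurs.
\end{remark}

\section{Auxiliary results of a general nature}\label{general}

\subsection{On finite $p$-groups}

\begin{lemma}\label{loc}
Let a finite $p$-group $\Delta$ act faithfully on a finite abelian $p$-group $A$, with dual $M$. Then $\Hloc(\Delta,A)=0$ in each of the following cases:
\begin{enumerate}
\item $\Delta$ is cyclic;
\item $[\Delta,A]$ has order at most $p$;
\item $A^\Delta$ has index at most $p$;
\item $p$ is odd, and $M$ has a subgroup $\langle x\rangle$ of index $p$ with $|\Delta x|\le p$.
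\end{enumerate}
\end{lemma}

\begin{proof}
The first case is clear. In the second, $\sigma\mapsto\sigma-1$ embeds $\Delta$ in $\Hom(A,[\Delta,A])$. A locally trivial cocycle is a homomorphism $\Delta\to[\Delta,A]$, so it is evaluation at an element of $A$.

In the third case, let $a$ generate $A/A^\Delta$. The map $b(\sigma)=\sigma a-a$ is an injective homomorphism to $A^\Delta[p]$. A locally trivial cocycle is a homomorphism with $\alpha(\sigma)\in\langle b(\sigma)\rangle$ for all $\sigma$, so it is a multiple of $b$.

In the fourth case we may assume that $\Delta$, and hence $M$, is not cyclic. The stabiliser of $x$ embeds in $\Hom(M/\langle x\rangle,\langle x\rangle)$, of order $p$. So $\Delta\simeq(\ZZ/p)^2$ and this stabiliser is non-trivial. Its group of fixed points is $\langle x\rangle$, which is therefore $\Delta$-stable. As $|\Delta x|\le p$, the group $\Delta$ fixes $\langle px\rangle=pM$ pointwise. Thus $[\Delta,M]\subset\langle x\rangle$ is killed by $p$. By duality we are in the third case.
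\end{proof}

\begin{lemma}\label{coset}
Let $p$ be odd, and let $P$ be a $p$-group with a cyclic subgroup $I$ of index $p^2$. Outside any maximal subgroup there is a coset of $P'$ consisting of fewer than $p$ conjugacy classes.
\end{lemma}

\begin{proof}
We first show that $|P'|\le p^2$. Let $Q\supset I$ be a maximal subgroup. If $Q$ is cyclic, then $|P'|\le p$. Otherwise $\Omega=\Omega_1(Q)$ has order $p^2$, and $Q=I\Omega$. So $P/\Omega$ is abelian or modular, and we may assume it is modular.

Then $|I|\ge p^3$ and $P'\subset I_2\Omega$, where $I_j\subset I$ has order $p^j$. The groups $I_1$ and $I_2$ are normal, since they lie in $\Phi(Q)=I^p$. In $P/I_1$, the normal subgroups $I_2/I_1$ and $\Omega/I_1$ have order $p$, so they are central. Thus $P/I_1$ is generated by two elements and its centre, and its derived group is central of exponent $p$. This derived group has order at most $p$, as required.

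Counting irreducible characters, $P$ has at most $|P^{\rm ab}|+(|P|-|P^{\rm ab}|)/p^2<2|P^{\rm ab}|$ classes. If the lemma failed, it would have at least $(p-1)|P^{\rm ab}|$ classes.
\end{proof}

\subsection{On extensions with prescribed local behaviour}

\begin{lemma}\label{bicyclic}
For every prime $p$, the field $K$ has a $(\ZZ/p)^2$-extension all of whose decomposition groups are cyclic.
\end{lemma}

\begin{proof}
Take a prime $q_1\equiv1\pmod{4p}$ unramified in $K$, and a prime $q_2$ totally split in $K(\mu_{4pq_1},q_1^{1/p})$. Let $F_i\subset\QQ(\mu_{q_i})$ have degree $p$. Then $q_1$ splits in $F_2$ and $q_2$ splits in $F_1$. Ramification shows that $F_1F_2$ is linearly disjoint from $K$. So $KF_1F_2$ is suitable.
\end{proof}

\begin{lemma}\label{classes}
Let $\ell$ be an odd prime. Let $C$ be a $\Gamma_K$-module which becomes isomorphic to $\mu_\ell$ over a finite Galois extension $K'$. Let $v_0\nmid\ell$ be a finite place totally split in $K'$, and let $\Sigma$ be a finite set of other places. There is a class in $H^1(K,C)$ with any prescribed restriction at $v_0$, which is trivial on $\Sigma$ and ramified only at places totally split in $K'$.
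\end{lemma}

\begin{proof}
Add to $\Sigma$ the infinite places, the places above $\ell$, and those ramified in $K'$. Dirichlet's theorem for ray classes gives $b\in K'^*$ with the following properties. It represents the prescribed class at one place above $v_0$. It is an $\ell$-th power at the other places above $\{v_0\}\cup\Sigma$. It is a unit elsewhere, except at one unramified prime of degree one. The corestriction of its Kummer class is suitable.
\end{proof}

\subsection{On quintic algebras}

The next proof uses the pencils of Mestre \cite{Me}. Passing from $A_5$ to $A_4$ along them is the idea used by Plans \cite{Pl} for Noether's problem.

\begin{lemma}\label{quintic}
Let $\beta\in H^2(K,\ZZ/2)$ vanish outside a finite set of places $\Sigma$. For $v\in\Sigma$, let $\rho_v:\Gamma_v\to A_5$ satisfy $\omega(\rho_v)=\beta_v$. Then there is $\rho:\Gamma_K\to A_5$ with $\omega(\rho)=\beta$, which is $A_5$-conjugate to $\rho_v$ at each $v\in\Sigma$, and whose inertia groups outside $\Sigma$ have order prime to $5$.
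\end{lemma}

\begin{proof}
Let $x_1,\dots,x_5$ be general points of the affine line. A rational function $f$ with polar divisor $\sum(x_i)$ has only odd ramification indices exactly when $f'=(\sum l_i/(x-x_i))^2$ for some non-zero $l_i$. Such a square is a derivative if and only if $\sum_{j\ne i}l_j/(x_i-x_j)=0$ for all $i$.

This skew-symmetric system has non-zero $4\times4$ Pfaffians. So its solutions form a line, with all $l_i\ne0$. Hence every divisor in a dense open subset $U\subset{\rm Sym}^5\PP^1$ lies in a unique base-point-free pencil with only odd multiplicities, and the pencil depends algebraically on the divisor. Such pencils with a fivefold point depend on only three parameters. After shrinking $U$, all singular members therefore have type $(3,1,1)$.

Let $\tilde U\to U$ be the double cover defined by the discriminant. A point of $\tilde U(k)$ gives a homomorphism $\Gamma_k\to A_5$ up to conjugacy. Every homomorphism arises in this way, and over a local field the conjugacy class is locally constant.

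Along a pencil, the local monodromies have order $3$. So the discriminant and the class $\omega$ are unramified on the parameter line, and hence constant. Each point of $\tilde U(k)$ thus lies on a unique lifted pencil, along which $\omega$ is constant.

For $v\in\Sigma$, represent $\rho_v$ by $D_v\in\tilde U(K_v)$. Fix a general $a\in\PP^1(K)$, and let $D'_v\in\tilde U(K_v)$ be the member through $a$ of the lifted pencil of $D_v$. It defines $\rho'_v:\Gamma_v\to A_4$ with $\omega(\rho'_v)=\beta_v$.

Form the central product of $\SL_2(3)$ with the extension of class $\beta$. Its sections give the homomorphisms to $A_4$ with $\omega=\beta$, so it splits over all completions. Its group $\Lambda$ is $3$-torsion, and vanishes by restriction to a Sylow $3$-subgroup. Theorem \ref{demeio} gives $\rho':\Gamma_K\to A_4$ with $\omega(\rho')=\beta$, conjugate to $\rho'_v$ for $v\in\Sigma$.

The twist of $(\PP^1)^4$ by $\rho'$ is rational. By weak approximation, $\rho'$ is represented by some $D'\in\tilde U(K)$ close to every $D'_v$. The lifted pencil of $D'$ has $\omega=\beta$, and has $K_v$-members close to $D_v$.

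Outside a finite set of places $\Sigma'$, every member of this pencil reduces to a divisor with a simple point. At such a place, inertia fixes one of the five points. Now choose a $K$-member close to $D_v$ for $v\in\Sigma$, and close to $D'$ for $v\in\Sigma'\setminus\Sigma$. It defines the required $\rho$.
\end{proof}

\begin{thebibliography}{ABG70}
\small
\bibitem[ABG70]{ABG} J. L. Alperin, R. Brauer and D. Gorenstein. Finite groups with quasi-dihedral and wreathed Sylow 2-subgroups. \emph{Trans. Amer. Math. Soc.} 151, 1970.
\bibitem[BL24]{BL} D. Bragg and M. Lieblich. Murphy's Law for algebraic stacks. arXiv:2402.00862.
\bibitem[Blo67]{Bl} D. M. Bloom. The subgroups of $\PSL(3,q)$ for odd $q$. \emph{Trans. Amer. Math. Soc.} 127, 1967.
\bibitem[Bog87]{Bo} F. A. Bogomolov. The Brauer group of quotient spaces of linear representations. \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 51, 1987.
\bibitem[BS59]{BS} R. Brauer and M. Suzuki. On finite groups of even order whose 2-Sylow group is a quaternion group. \emph{Proc. Nat. Acad. Sci. USA} 45, 1959.
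\bibitem[CH08]{CH} J.-M. Couveignes and E. Hallouin. Sur le corps des modules de certaines vari\'et\'es. arXiv, 2008. See also: Global descent obstructions for varieties. \emph{Algebra Number Theory} 5, 2011.
\bibitem[CR04]{CR} J.-M. Couveignes and N. Ros. Des obstructions globales \`a la descente des rev\^etements. \emph{Acta Arith.} 114, 2004.
\bibitem[DE99]{DE} P. D\`ebes and M. Emsalem. On fields of moduli of curves. \emph{J. Algebra} 211, 1999.
\bibitem[Dem26]{De} J. L. Demeio. Solvable descent and the Grunwald problem for solvable groups. arXiv:2604.18099.
\bibitem[DZ01]{DZ} R. Dvornicich and U. Zannier. Local-global divisibility of rational points in some commutative algebraic groups. \emph{Bull. Soc. Math. France} 129, 2001.
\bibitem[GW65]{GW} D. Gorenstein and J. H. Walter. The characterization of finite groups with dihedral Sylow 2-subgroups. \emph{J. Algebra} 2, 1965.
\bibitem[HH56]{HH} P. Hall and G. Higman. On the $p$-length of $p$-soluble groups and reduction theorems for Burnside's problem. \emph{Proc. London Math. Soc.} 6, 1956.
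\bibitem[Hup67]{Hu} B. Huppert. \emph{Endliche Gruppen I}. Springer, 1967.
\bibitem[HW23]{HW} Y. Harpaz and O. Wittenberg. The Massey vanishing conjecture for number fields. \emph{Duke Math. J.} 172, 2023.
\bibitem[Jou83]{Jo} J.-P. Jouanolou. \emph{Th\'eor\`emes de Bertini et applications}. Birkh\"auser, 1983.
\bibitem[Kan11]{Ka} M. Kang. Noether's problem for $p$-groups with a cyclic subgroup of index $p^2$. \emph{Adv. Math.} 226, 2011.
\bibitem[Kon05]{Ko} A. S. Kondrat'ev. Normalizers of the Sylow 2-subgroups in finite simple groups. \emph{Math. Notes} 78, 2005.
\bibitem[Kul87]{Ku} R. S. Kulkarni. Symmetries of surfaces. \emph{Topology} 26, 1987.
\bibitem[Lin26]{Li} Nguyen Manh Linh. Homogeneous spaces with transcendental Brauer--Manin obstruction to the Hasse principle. arXiv:2606.09214.
\bibitem[LW26]{LW} Nguyen Manh Linh and T. Wang. Zero-cycles and the algebraic Brauer--Manin obstruction on homogeneous spaces. arXiv:2611.39009.
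\bibitem[Mes90]{Me} J.-F. Mestre. Extensions r\'eguli\`eres de $\QQ(T)$ de groupe de Galois $\tilde A_n$. \emph{J. Algebra} 131, 1990.
\bibitem[Pla09]{Pl} B. Plans. On Noether's problem for central extensions of symmetric and alternating groups. \emph{J. Algebra} 321, 2009.
\bibitem[PS16]{PS} A. P\'al and T. M. Schlank. The Brauer--Manin obstruction to the local-global principle for the embedding problem. arXiv:1602.04998.
\bibitem[Sam23]{Sa} B. Sambale. On the converse of Gasch\"utz' complement theorem. \emph{J. Group Theory} 26, 2023.
\end{thebibliography}

\end{document}
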